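\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\O{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Lim}{Lim}

\title{Limits of the trivial bundle on an arbitrary curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the limits of $\O_C^2$ on every smooth projective curve $C$: their extension classes are the obstructions to extending certain infinitesimal families of pencils. We deduce explicit lists for all trigonal curves, for the general curve of each gonality, and for all curves whose varieties $W^1_d$ have the expected dimension. In rank $r$ and genus $g$, a bundle with trivial determinant is a limit of $\O_C^r$ as soon as it has a subbundle of degree $>rg$; for $r$ prime we get the optimal bound $(r-1)g$. On an elliptic curve we classify the limits in all ranks.
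\end{abstract}

\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

Let $E$ and $F$ be vector bundles on a smooth complex projective curve $C$ of genus $g$. We call $E$ a \emph{limit} of $F$ if it is a member of a family, parametrized by an algebraic curve, whose other members are all isomorphic to $F$. Which bundles are limits of $\O_C^r$? Beauville raised this question in \cite{B}, and answered it for $r=2$ when $C$ is Brill--Noether--Petri general or hyperelliptic. He also found indecomposable limits on some special curves. Ballico \cite{Ba} added existence and non-existence results, large families of examples, and indecomposable limits of arbitrary rank.

In rank 2 we remove the hypothesis on the curve. A nontrivial limit is an extension of $L^{-1}$ by a line bundle $L$ of positive degree, and Theorem~\ref{main} says exactly which extensions occur, in terms of infinitesimal deformations of the pencils in $|L|$, or of the graph of an explicit rational map. The criterion becomes a list when $C$ has a map to $\P^1$ satisfying a dimension condition (Theorem~\ref{cover}). This covers Beauville's two cases, every trigonal curve, and the general $k$-gonal curve for every $k$. In general the answer is less simple: the extension classes which occur need not form a vector space, and the semi-continuity of $h^0(E\otimes F)$, for all bundles $F$, does not suffice to detect them (\S\ref{examples}).

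In rank $r$, a bundle with trivial determinant and a subbundle of degree $>rg$ is always a limit; degree $>(r-1)g$ is enough if the rank of the subbundle is prime to $r$, and this is optimal on every curve of positive genus (Theorem~\ref{bound}). This leaves a bounded family of bundles to be examined. We do so when $g=1$, and get a classification in all ranks (Theorem~\ref{ell}). For $r\geq 3$ and $g\geq 2$ we do not obtain a classification.

\section{Arbitrary curves}

In what follows $C$ is smooth, connected and projective over $\C$, with genus $g$ and canonical bundle $K$. We put $R=\C[[t]]$, $C_R=C\times\operatorname{Spec}R$ and $C_n=C\times\operatorname{Spec}(R/t^{n+1})$. A \emph{limit}, without further qualification, is a limit of the trivial bundle.

\begin{lem}\label{closed}
The limits of $F$ are the $\C$-points of the closure of $F$ in the moduli stack of vector bundles on $C$.
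\end{lem}

\begin{proof}
Let $Y$ be a smooth chart of finite type for the stack, and $y\in Y$ a point corresponding to $E$. The subset $Y_F\subset Y$ corresponding to $F$ is constructible. Smooth maps are open, so $E$ is in the closure of $F$ if and only if $y\in\overline{Y_F}$. This means that some curve through $y$ has all its other points in $Y_F$.
\end{proof}

Thus a limit of a limit is a limit, the limits form a closed subset in any family, and we may use families over $R$. Recall also that on a curve $H^1$ commutes with base change. Hence an extension of $S$ by $Q$ can be carried along any deformation of the pair $(Q,S)$, locally on the base.

For $L$ of positive degree and $e\in H^1(L^2)$, let $0\to L\to E_e\to L^{-1}\to 0$ be the extension with class $e$. We use the following facts from \cite{B}. A rank 2 bundle with trivial determinant and $h^0\geq 2$, in particular a limit, is trivial or of the form $E_e$. The bundle $E_e$ is indecomposable if and only if $e\neq 0$. If $L$ is globally generated or of degree $>g$, then $L\oplus L^{-1}$ is a limit; in the second case $H^1(L^2)=0$. So we have to determine the closed cone
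\[\Lim(L):=\{e\in H^1(L^2)\mid E_e\text{ is a limit}\}\,.\]

An \emph{$n$-jet of pencils} at $L$ is a line bundle $\cL$ on $C_n$ extending $L$, with two sections $s_1,s_2$ whose restrictions to $C$ are linearly independent. We call it \emph{free} if
\[t^n\cL\subset \O_{C_n}s_1+\O_{C_n}s_2\,.\]
Choose an extension of $\cL$ to $C_{n+1}$, and let $o_i\in H^1(L)$ be the obstruction to extending $s_i$. Another choice adds $\alpha s_i$ to $o_i$, with $\alpha\in H^1(\O_C)$. Therefore the \emph{obstruction class}
\[s_1o_2-s_2o_1\in H^1(L^2)\]
depends only on the jet.

To get a criterion which does not involve $n$, let $X_d$ be the vector bundle on the symmetric product $C^{(d)}$ with fiber $H^0(\O_D(-D))$ at $D$. If $\eta$ generates $\O_D(-D)$, its inverse is a section of $\O_D(D)$, which has a coboundary $\partial(\eta^{-1})\in H^1(\O_C)$. Let
\[\Gamma_d\subset X_d\times H^1(\O_C)\]
be the closure of the graph of the rational map $(D,\eta)\mapsto\partial(\eta^{-1})$. When $D=\sum p_i$ is reduced, $\eta$ is a family of cotangent vectors $\eta_i$ at the $p_i$, and $\partial(\eta^{-1})$ is the linear form $\omega\mapsto\sum\omega(p_i)/\eta_i$ on $H^0(K)$.

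\begin{thm}\label{main}
Let $L$ be a line bundle of degree $d>0$ on $C$, and $e\in H^1(L^2)$. The following are equivalent:
\begin{itemize}
\item[\rm (i)] $E_e$ is a limit of $\O_C^2$;
\item[\rm (ii)] $e$ is the obstruction class of a free $n$-jet of pencils at $L$, for some $n\geq0$;
\item[\rm (iii)] $e=s^2\varepsilon$, where $s$ is a nonzero section of $L$ and $(\operatorname{div}s,0,\varepsilon)\in\Gamma_d$.
\end{itemize}
In particular, $L\oplus L^{-1}$ is a limit if and only if there is a free jet of pencils at $L$.
\end{thm}

The three conditions are unchanged if $e$ is multiplied by a nonzero scalar, so we disregard sign conventions for coboundaries. The limits are produced by an elementary modification along $C_n$, in the spirit of \cite{La}. In \S\ref{coverings} we will need to start from a nontrivial family.

\begin{lem}\label{modif}
Let $\cF$ be a rank $2$ bundle on $C_R$ with $\det\cF=\O$, and $\cL$ a line bundle on $C_n$, with restrictions $F$ and $L$ to $C$. Let $s:\cF_{|C_n}\to\cL$ be a map which is nonzero on $C$ and whose cokernel is killed by $t^n$. Extend $\cL$ to $C_{n+1}$, let $o\in H^1(F^*\otimes L)$ be the obstruction to extending $s$, and put $e=s\wedge o\in H^1(L^2)$. Then there is a bundle on $C_R$ with special fiber $E_e$ and with the same generic fiber as $\cF$.
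\end{lem}

\begin{proof}
We work on the formal completion of $C_R$ along $C$. Cover $C$ by two affine open sets $U,U'$ on which $L$ is trivial. The extended line bundle is given by a unit $\gamma\in\O(U\cap U')[[t]]$, and $s$ by sections $\sigma,\sigma'$ of $\cF^*$ over $U,U'$, with
\begin{equation}\label{cocycle}
\sigma=\gamma\sigma'+t^{n+1}o\quad\text{on }U\cap U';
\end{equation}
here $o$ is, modulo $t$, a cocycle for the obstruction. The hypothesis on the cokernel gives sections $\tau,\tau'$ of $\cF^*$ over $U,U'$ such that $\sigma\wedge\tau$ and $\sigma'\wedge\tau'$ are congruent to $t^n$ modulo $t^{n+1}$. Dividing by units, we may assume $\sigma\wedge\tau=\sigma'\wedge\tau'=t^n$.

The maps $\varphi=(\sigma,t\tau)$ and $\varphi'=(\sigma',t\tau')$ from $\cF$ to $\O^2$ have determinant $t^{n+1}$. By Cramer's rule and \eqref{cocycle} we have $\varphi=T\varphi'$, with
\[T=\begin{pmatrix}\gamma+t\,o\wedge\tau'&\sigma'\wedge o\\ t^{1-n}\,\tau\wedge\tau'&\gamma^{-1}(1-t\,o\wedge\tau)\end{pmatrix},\qquad \det T=1\,.\]
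In the identity $(\tau\wedge\tau')\sigma=(\sigma\wedge\tau')\tau-(\sigma\wedge\tau)\tau'$ the right hand side is divisible by $t^n$. Since $\sigma$ is nonzero modulo $t$, so is not divisible by $t$, it follows that $t^n$ divides $\tau\wedge\tau'$. Thus $T$ has no pole, and
\[T\equiv\begin{pmatrix}\gamma&\sigma'\wedge o\\0&\gamma^{-1}\end{pmatrix}\pmod t\,.\]
So $T$ is the transition matrix of a formal bundle $\cE$ with $\cE_{|C}\cong E_e$, and $\varphi,\varphi'$ define a map $\cF\to\cE$ with determinant $t^{n+1}$. Both are algebraic by Grothendieck's existence theorem, and the map is an isomorphism on the generic fiber.
\end{proof}

\begin{proof}[Proof of the Theorem]
(ii)$\,\Rightarrow\,$(i): Apply Lemma~\ref{modif} with $\cF=\O^2$.

\smallskip
(i)$\,\Rightarrow\,$(ii): There is a bundle $\cE$ on $C_R$ with $\det\cE=\O$, special fiber $E_e$ and trivial generic fiber. The $R$-module $H^0(\cE)$ is free of rank 2, and $H^0(\cE)/tH^0(\cE)$ injects into $H^0(E_e)=H^0(L)$; its image is a pencil. A basis of $H^0(\cE)$ gives a map $\O^2\to\cE$ whose determinant is a nonzero element of $tR$. We normalize it to be $t^{n+1}$.

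Choose $U,U'$ as above, with no base point of the pencil in $U'$. Trivialize $E_e$ on $U$ and $U'$ by frames of determinant 1 whose first vector spans $L$, and lift them to frames of $\cE$ of determinant 1. Let $T=(T_{ij})$ be the transition matrix; modulo $t$, $T_{11}$ defines $L$ and $T_{12}$ represents $e$. In these frames our map is $(\sigma,t\tau)$ on $U$ and $(\sigma',t\tau')$ on $U'$, with
\begin{equation}\label{free}
\sigma\wedge\tau=\sigma'\wedge\tau'=t^n\,.
\end{equation}
Since $\sigma'$ has no zero, there is $w$ with $\sigma'\wedge w=1$; then $\tau'=h\sigma'+t^nw$ for some function $h$. Hence
\[\sigma=T_{11}\sigma'+tT_{12}\tau'=(T_{11}+thT_{12})\,\sigma'+t^{n+1}T_{12}\,w\,.\]
This is a relation of the form \eqref{cocycle}, so it defines an $n$-jet at $L$. The jet is free by \eqref{free}, and its obstruction class is represented by $\sigma'\wedge T_{12}w=T_{12}$.

\smallskip
(ii)$\,\Rightarrow\,$(iii): The section $s_1$ defines a relative divisor $\cD$ on $C_n$, and $s_2$ has a polar part $\xi\in H^0(\O_{\cD}(\cD))$. The pairs $(D,\xi)$ are parametrized by a smooth variety, so we can extend $(\cD,\xi)$ over $R$. Since $\xi$ comes from a section on $C_n$, we have $\partial\xi=t^{n+1}\varepsilon(t)$ in $H^1(\O_C)\otimes R$. For the extension $\O(\cD)$ of $\cL$ we have $o_1=0$; lifting $s_2$ locally to sections with polar part $\xi$, we find $o_2=s_1\varepsilon(0)$. So the obstruction class is $s_1^2\varepsilon(0)$.

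The jet is free if and only if $\xi\zeta=t^n$ for some $\zeta\in H^0(\O_{\cD}(-\cD))$. Put $\eta=t\zeta$. Then $\partial(\eta^{-1})=\varepsilon(t)$, and the arc $(\cD,\eta,\varepsilon(t))$ shows that $(\operatorname{div}s_1,0,\varepsilon(0))\in\Gamma_d$.

\smallskip
(iii)$\,\Rightarrow\,$(ii): Choose an $R$-point $(\cD,\eta,\varepsilon(t))$ of $\Gamma_d$ centered at the given point, with $\eta$ generically invertible. As $\eta$ is divisible by $t$, its inverse has a pole in $t$, say of order $n+1$. Put $\xi=t^{n+1}\eta^{-1}$. Then $\partial\xi=t^{n+1}\varepsilon(t)$, so on $C_n$ the element $\xi$ is the polar part of a section $s_2$ of $\O(\cD)$. On $C$ this section is independent of $s$, because $\xi\not\equiv0\pmod t$. By the previous computation we get a free jet with obstruction class $s^2\varepsilon$.

\smallskip
The last assertion follows, since a nonempty closed cone contains $0$.
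\end{proof}

\begin{rem}
Up to the choice of a basis, the jets of pencils are the jets of the scheme $G^1_d$. Those centered at a base point free pencil are all free. For such a pencil the sequence $H^1(\O_C)\to H^1(L)^2\to H^1(L^2)$ is exact, so a jet extends one step further if and only if its obstruction class vanishes. A point at which all jets extend is smooth. Hence \emph{every singular point of $G^1_d$ which is base point free gives an indecomposable limit.}
\end{rem}

\section{Coverings of the line}\label{coverings}

Let $\pi:C\to\P^1$ be a covering of degree $k\geq2$, and $H=\pi^*\O_{\P^1}(1)$. We write $\rho_d=2d-g-2$ for the expected dimension of $G^1_d$. Let $G_d(\pi)$ be the relative Quot scheme of pairs $(L,V)$, where $L\in\Pic^d(C)$ and $V\subset\pi_*L$ is a subsheaf of rank 2 and degree 0. Such a subsheaf exists if and only if $H^0(\wedge^2\pi_*L)\neq0$, that is, if and only if $\pi_*L$ has a direct summand $\O(a)\oplus\O(b)$ with $a+b\geq0$. Consider the condition
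\[\dim G_d(\pi)\leq\rho_d\quad\text{for all }d\leq g\,,\tag{$*$}\]
where negative dimension means empty.

\begin{thm}\label{cover}
Assume that $\pi$ satisfies $(*)$. For a rank $2$ bundle $E$ on $C$, the following are equivalent:
\begin{itemize}
\item[\rm (i)] $E$ is a limit of $\O_C^2$;
\item[\rm (ii)] $\det E=\O_C$ and $H^0(\wedge^2\pi_*E)\neq0$;
\item[\rm (iii)] $E=H^j\oplus H^{-j}$ with $j\geq0$, or $E$ is an extension of $L^{-1}$ by $L$ with $H^0(\wedge^2\pi_*L)\neq0$.
\end{itemize}
\end{thm}

\begin{proof}
(i) implies (ii) by semi-continuity.

\smallskip
(ii)$\,\Rightarrow\,$(iii): Let $\O(a)\oplus\O(b)\subset\pi_*E$ with $a\geq b$ and $a+b\geq0$. Then $h^0(E)\geq2$, so we may assume $E=E_e$ with $\deg L>0$. Since $a\geq0$, the map $H^a\to E$ factors through $L$. If $H^b\to E$ does too, then $H^0(\wedge^2\pi_*L)\neq0$. Otherwise we have nonzero maps $H^a\to L$ and $H^b\to L^{-1}$. As $a+b\geq0$ both are isomorphisms, and the second one splits the extension.

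\smallskip
(iii)$\,\Rightarrow\,$(i): The bundles $H^j\oplus H^{-j}$ are limits, as are the extensions with $\deg L>g$. So let $(L,V)\in G_d(\pi)$ with $d\leq g$, and let $s:\pi^*V\to L$ be the associated map. We must show that $\Lim(L)=H^1(L^2)$.

Let $(V_z)_{z\in Z}$ be a smooth chart at $V$ of the stack of rank 2 bundles on $\P^1$, small enough for the determinant of the family to be trivial. On a neighborhood $Y$ of $(V,L)$ in $Z\times\Pic^d(C)$, the cohomology of the bundles $\pi^*V_z^*\otimes L'$ is computed, after any base change, by a matrix $\O_Y^a\to\O_Y^b$, with $a-b=2(d-g+1)$. We view it as a map
\[\Phi:Y\times\C^a\longrightarrow\C^b\,.\]
The scheme $\Phi^{-1}(0)$ parametrizes the triples $(z,L',V_z\to\pi_*L')$. Let $X$ be the open subset where the last map is injective, and $x\in X$ the point given by $s$. Since the stack of rank 2 bundles on $\P^1$ has dimension $-4$, the map $X\to G_d(\pi)$ is smooth of relative dimension $\dim Z+4$. On the other hand, every component of $X$ has dimension at least
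\[\dim Y+a-b=\dim Z+4+\rho_d\,.\]
By $(*)$ equality holds. Therefore $\Phi$ is flat along $X$, and $G_d(\pi)$ has pure dimension $\rho_d$.

The pairs for which $s$ is not surjective come from $G_{d-1}(\pi)\times C$, which has dimension $\leq\rho_d-1$. So the other pairs are dense. Since extensions follow deformations of $L$, and limits form a closed set, we may assume that $s$ is surjective.

The maps $\C^b\to H^1(\pi^*V^*\otimes L)\xrightarrow{s\wedge}H^1(L^2)$ are then surjective. Let $e\in H^1(L^2)$ be the image of $v\in\C^b$. There is an arc $x(t)$ centered at $x$ with $\Phi(x(t))=t^{n+1}v$ for some $n\geq0$: if $v=0$ take the constant arc, and otherwise use the flatness of $\Phi^{-1}(\C v)\to\C v$. This arc gives a bundle $\cF$ on $C_R$ pulled back from $\P^1_R$, a deformation $\cL$ of $L$, and a surjection $\cF\to\cL$ over $C_n$ whose obstruction is the class of $v$. The generic fiber of $\cF$ is of the form $H^j\oplus H^{-j}$. By Lemmas~\ref{modif} and~\ref{closed}, $E_e$ is a limit.
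\end{proof}

\begin{prop}\label{star}
Condition $(*)$ holds in each of the following cases:
\begin{itemize}
\item[\rm 1)] $k\leq3$.
\item[\rm 2)] $\pi$ is a general covering of degree $k$ and genus $g$. In this case $H^1(L^2)=0$ whenever $H^0(\wedge^2\pi_*L)\neq0$.
\item[\rm 3)] $k>g$, and $\dim W^1_d\leq\rho_d$ for all $d\leq g$.
\end{itemize}
\end{prop}

\begin{proof}
1) We have $\deg\pi_*L=d-g+1-k$. If $k=2$, $G_d(\pi)$ is thus empty for $d\leq g$. If $k=3$, duality for $\pi$ gives
\begin{equation}\label{wedge}
\wedge^2\pi_*L\cong(\pi_*L)^*(d-g-2)\cong\pi_*(K\otimes L^{-1}\otimes H^{d-g})\,.
\end{equation}
Let $\overline V$ be the saturation of $V$, and $j\geq0$ its degree. The inclusion $\wedge^2\overline V\subset\wedge^2\pi_*L$ corresponds to a divisor in $|K\otimes L^{-1}\otimes H^{d-g-j}|$. This divisor has degree $\rho_d-3j$ and determines $(L,\overline V)$. The subsheaves of colength $j$ of $\overline V$ depend on $2j$ parameters, so $\dim G_d(\pi)\leq\rho_d$.

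\smallskip
2) We may assume $k\geq3$. H.~Larson proves that for a general covering the natural map $H^1(\O_C)\to H^1(\mathcal{E}nd(\pi_*L))$ is surjective for every line bundle $L$; this is how the smoothness in \cite[Theorem 1.2]{L} is obtained, see \cite[\S1 and \S4]{L}. By duality, the multiplication map
\[H^0(\P^1,\pi_*L\otimes\pi_*(K\otimes L^{-1}))\longrightarrow H^0(K)\]
is injective. If $H^1(L^2)\neq0$, a nonzero section of $K\otimes L^{-2}$ embeds $\pi_*L\otimes\pi_*L$ in $\pi_*L\otimes\pi_*(K\otimes L^{-1})$. Multiplication kills the skew-symmetric tensors, hence $H^0(\wedge^2\pi_*L)=0$. This proves the second assertion.

Now consider the pairs $(L,V)$ with $V$ of a fixed isomorphism type and $\pi^*V\to L$ surjective. The Quot scheme of $\pi^*V$ has dimension at most $h^0(L^2)=\rho_d+3$ at the corresponding points. The group $\Aut(V)/\C^*$ has dimension $\geq3$, and acts freely on these points because $V\to\pi_*L$ is injective. So these pairs depend on at most $\rho_d$ parameters. The pairs for which $\pi^*V\to L$ has a cokernel of length $j$ then depend on at most $\rho_{d-j}+j\leq\rho_d$ parameters.

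\smallskip
3) For $d\leq g<k$ the bundle $\pi_*L$ has no summand of positive degree, so the subsheaves $V$ correspond to the pencils in $|L|$. Fix $p\in C$. If $h^0(L)=i+2$, then $L(-ip)\in W^1_{d-i}$. So $L$ depends on at most $\rho_d-2i$ parameters, and the pencil on $2i$.
\end{proof}

For $k=2$ we recover \cite[Proposition 3]{B}. For $k=3$, Theorem~\ref{cover} and \eqref{wedge} give the following list (see \cite{L2} for the possible splitting types of $\pi_*L$).

\begin{cor}\label{trig}
Let $C$ be any trigonal curve. The limits of $\O_C^2$ are:
\begin{itemize}
\item the bundles $L\oplus L^{-1}$, with $\deg L>g$ or $L=H^j$, $j\geq0$;
\item all the extensions of $L^{-1}$ by $L$, where $L=K\otimes H^{-j}(-D)$ with $j\geq0$ and $D$ effective of degree $g-2-2j$.\qed
\end{itemize}
\end{cor}

\begin{cor}
Let $\pi:C\to\P^1$ be a general covering of degree $k$. The limits of $\O_C^2$ are the bundles $L\oplus L^{-1}$, where $L=H^j$ with $j\geq0$, or $\pi_*L$ has a direct summand $\O(a)\oplus\O(b)$ with $a+b\geq0$.\qed
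\end{cor}

We can also say exactly when the cohomological criterion of \cite[Proposition 2]{B} is valid.

\begin{cor}
Every rank $2$ bundle with $\det E=\O_C$ and $h^0(E)\geq2$ is a limit if and only if $\dim W^1_d\leq\rho_d$ for all $d\leq g$.
\end{cor}

\begin{proof}
For the ``if'' part, apply Theorem~\ref{cover} and Proposition~\ref{star} to a covering of degree $>g$. Conversely, in the stack of $\mathrm{SL}_2$-bundles the trivial bundle is a locally closed substack of dimension $-3$. So the nontrivial limits form a substack of dimension $\leq-4$. If $W^1_d\neq\varnothing$, the bundles $E_e$ with $L\in W^1_d$ form a substack of dimension
\[\dim W^1_d-1-\chi(L^2)=\dim W^1_d-\rho_d-4\,.\]
If they are all limits, then $\dim W^1_d\leq\rho_d$.
\end{proof}

\section{Examples}\label{examples}

By \cite[Proposition 1]{B}, $L\oplus L^{-1}$ is a limit when $L$ is a specialization of globally generated line bundles. This condition is not necessary, so the jets in Theorem~\ref{main} cannot be replaced by actual families of pencils.

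\begin{prop}
Let $C$ be a smooth curve of degree $7$ on a quadric cone in $\P^3$. No line bundle of degree $4$ on $C$ is globally generated, but $L\oplus L^{-1}$ is a limit for one such bundle $L$.
\end{prop}

\begin{proof}
The curve has genus 6 and passes through the vertex $p$. The rulings cut out a pencil $|H|$ of degree 3, and $K=H^3(p)$ by adjunction. By Corollary~\ref{trig}, $L=H(p)$ is the unique line bundle of degree 4 such that $L\oplus L^{-1}$ is a limit. So it is the only one which could be globally generated. But $h^0(L)=2$ by Clifford's theorem, hence $p$ is a base point.
\end{proof}

Now let $C$ be arbitrary, let $V\subset H^0(L)$ be a base point free pencil, and let $c\in H^1(L^{-2})$ be the class of the extension $0\to L^{-1}\to V\otimes\O_C\to L\to0$. The kernel of $c:H^0(L^{j+1})\to H^1(L^{j-1})$ is $V\cdot H^0(L^j)$. Adapting a construction of Str\o mme \cite{S}, Beauville shows that $u^2c\in\Lim(L)$ for all $u\in H^0(L^2)$ \cite[Lemma 3]{B}. In the following situation there is nothing else.

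\begin{prop}\label{square}
Assume that $V=H^0(L)$, and that $u^2\notin V\cdot H^0(L^3)$ for all $u\in H^0(L^2)\smallsetminus\mathsf{S}^2V$. Then $\Lim(L)=\{u^2c\mid u\in H^0(L^2)\}$.
\end{prop}

\begin{proof}
View a basis $s$ of $V$ as a section of $L\oplus L$. Choose sections $w,w'$ of $L^{-1}\oplus L^{-1}$ on $U,U'$ with $s\wedge w=s\wedge w'=1$. Then $w'\wedge w$ is a cocycle for $c$, which we also denote by $c$. After identifying $\cL$ suitably with the constant deformation of $L$ on $U$ and $U'$, an $n$-jet centered at $s$ is given by $\sigma=s+xw$ and $\sigma'=s+x'w'$. Here $x,x'$ are series in $t$ without constant term, whose coefficients are sections of $L^2$ on $U,U'$. We have
\[\sigma'\wedge\sigma=x-x'+c\,xx'\,.\]
By \eqref{cocycle} this series is divisible by $t^{n+1}$, and the coefficient of $t^{n+1}$ represents the obstruction class $e$. For $n=1$ and $x=x'=tu$ we get $e=u^2c$.

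For an arbitrary jet, suppose that $x$ and $x'$ are divisible by $t^m$. If $n+1<2m$, then $e$ is a coboundary, so $e=0$. Otherwise $m\leq n$, and the coefficients of $t^m$ in $x,x'$ glue to a section $u$ of $L^2$. If $n+1=2m$, then $e=u^2c$. If $n+1>2m$, the coefficient of $t^{2m}$ gives $u^2c=0$, hence $u\in\mathsf{S}^2V$. A change of the basis $(s_1,s_2)$ by a matrix $1+t^mA$ does not affect $e$, and adds to $u$ an arbitrary element of $\mathsf{S}^2V$. So in this last case we can replace $m$ by $m+1$ and start again. We conclude by Theorem~\ref{main}.
\end{proof}

If $E_e$ is a limit, then $h^0(E_e\otimes F)\geq2h^0(F)$ for every bundle $F$. The exact sequences defining $e$ and $c$ show that this inequality is equivalent to
\begin{equation}\label{rank}
\rk\bigl(H^0(L^{-1}\otimes F)\xrightarrow{\,e\,}H^1(L\otimes F)\bigr)\leq\rk\bigl(H^0(L\otimes F)\xrightarrow{\,c\,}H^1(L^{-1}\otimes F)\bigr).
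\end{equation}

\begin{cor}
Let $C\subset\P(1,1,2,2)$ be the intersection of two general hypersurfaces of degree $6$, and $L=\O_C(1)$. Then $\Lim(L)$ is the cone over a smooth conic. Moreover $C$ carries a rank $2$ bundle $E$ which is not a limit, although $\det E=\O_C$ and $h^0(E\otimes F)\geq2h^0(F)$ for every bundle $F$.
\end{cor}

\begin{proof}
Let $s_1,s_2,u_1,u_2$ be the coordinates. The curve is smooth and does not meet the singular line $s_1=s_2=0$. Its homogeneous coordinate ring is Cohen--Macaulay, hence equal to $\bigoplus H^0(L^j)$, and has no relation of degree $\leq5$. So Proposition~\ref{square} applies, and the classes $u_1^2c$, $u_1u_2c$, $u_2^2c$ are linearly independent. Thus $\Lim(L)$ consists of the classes $(\lambda_1u_1+\lambda_2u_2)^2c$, and does not contain $e=u_1u_2c$. But multiplication by $e$ is the composition of the multiplications by $u_1$, $c$ and $u_2$, so \eqref{rank} holds for all $F$.
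\end{proof}

\begin{rem}
Let $C\subset\P^2$ be a smooth curve of degree $\delta\geq5$, and $L=\O_C(1)$, so that $H^1(L^2)$ is dual to $H^0(\O_{\P^2}(\delta-5))$. Then \emph{$\Lim(L)$ consists of the multiples of the evaluations at points of $\P^2$.} Indeed, take for $V$ the pencil of lines through $z\notin C$. The class $c$ is nonzero and killed by $V$, so it is an evaluation at $z$, and the same holds for $u^2c$ if $u(z)\neq0$. Since $\Lim(L)$ is closed, it contains all evaluations. Conversely, for $F=L^2$ the right hand side of \eqref{rank} is 1. So any $e\in\Lim(L)$ is killed by two independent linear forms, and is a multiple of the evaluation at their common zero.
\end{rem}

\section{Higher rank}

The curve $C$ is again arbitrary. For $r=2$, the next statement is the case $\deg L>g$ of \cite[Proposition 1]{B}.

\begin{thm}\label{bound}
Let $E$ be a rank $r$ bundle with $\det E=\O_C$, which has a subbundle of rank $q$ and degree $d$, with $0<q<r$. Assume that $d>rg$, or that $d>(r-1)g$ and $q$ is prime to $r$. Then $E$ is a limit of $\O_C^r$.
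\end{thm}

We will show that a general pair of bundles with these invariants consists of a quotient of $\O_C^r$ and its kernel; compare \cite{PR} for quotients of sufficiently large degree. Let $V$ be a vector space and $f:V\otimes\O_C\to Q$ a map to a vector bundle, with $\dim V>\rk Q>0$. We call $f$ \emph{good} if the only pairs
\[A\in\End(V)\otimes H^0(K)\,,\quad B\in\Hom(Q,Q\otimes K)\quad\text{with}\quad fA=Bf\]
are the scalar ones, $A=B=\omega\in H^0(K)$. For fixed $V$ and $Q$ this is an open condition on $f$. We call the triple $(q,m,d)$ \emph{good} if there is a good surjection with $\rk Q=q$, $\deg Q=d$ and kernel of rank $m$.

\begin{lem}\label{good}
The triple $(1,1,g+1)$ is good. If $(q,m,d)$ is good, so are $(m,q,d)$, $(q,m,d+1)$, and $(q,m+j,d+qg)$ for $1\leq j\leq q$.
\end{lem}

\begin{proof}
A general line bundle $Q$ of degree $g+1$ is generated by two sections, with kernel $Q^{-1}$. Here $B$ is scalar, and $A-B$ takes its values in $H^0(Q^{-1}\otimes K)=0$. This proves the first assertion.

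A surjection $f$ with kernel $S$ is good if and only if every $A$ with $A(S)\subset S\otimes K$ is scalar. This condition is preserved by duality, which gives $(m,q,d)$. For a good surjection we have $H^0(S\otimes K)=0$, as we see by taking $B=0$; dually, $H^1(Q)=0$. It follows that any bundle $Q'\supset Q$ of rank $q$ is globally generated, so that a general map $V'\otimes\O_C\to Q'$ is surjective when $\dim V'>q$. By openness, it suffices to find one good map to $Q'$ in each remaining case, surjective or not.

For $(q,m,d+1)$, compose $f$ with an inclusion $Q\subset Q'$ of colength 1. The composite is generically surjective with kernel $S$, hence good.

For the last triple, take $Q'=Q(D)$, where $D$ is a reduced divisor of degree $g$ with $H^0(K(-D))=0$. Since $H^1(Q)=0$ and $j\leq q$, there are sections $w_1,\dots,w_j$ of $Q'$ which are linearly independent at each point of $D$. Together with $f$ they define $f':V'\otimes\O_C\to Q'$, with $V'=V\oplus\C^j$. If $\sum\omega_iw_i$ lies in $H^0(Q\otimes K)$, with $\omega_i\in H^0(K)$, then the $\omega_i$ vanish on $D$, hence are zero. In other words:
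\begin{equation}\label{pre}
\text{the preimage of }H^0(Q\otimes K)\text{ in }V'\otimes H^0(K)\text{ is }V\otimes H^0(K)\,.
\end{equation}
Suppose $f'A=Bf'$. Since $Q'=Q(D)$, $B$ maps $Q$ to $Q\otimes K$. By \eqref{pre}, $A$ maps $V$ to $V\otimes H^0(K)$. As $f$ is good, $B$ is scalar, and we may assume $B=0$. By \eqref{pre} again, $A$ then takes its values in $H^0(S\otimes K)=0$. So $f'$ is good.
\end{proof}

\begin{proof}[Proof of the Theorem]
Put $m=r-q$ and $h=\gcd(q,m)$. The operations $(q,m,d)\mapsto(m,q,d)$ and $(q,m,d)\mapsto(q,m+q,d+qg)$ preserve goodness and the number $d-(q+m)g$. By Euclid's algorithm they lead from the ranks $(h,h)$ to $(q,m)$. If $h=1$, we conclude that $(q,m,(r-1)g+1)$ is good. If $h>1$, this shows that $(h,1,hg+1)$ is good; so is $(h,h,2hg+1)$, by Lemma~\ref{good} with $j=h-1$, and therefore so is $(q,m,rg+1)$. Since we can increase the degree, the triple $(q,m,d)$ of the Theorem is good.

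Let $G=\mathrm{SL}_r$, let $P\subset G$ be the stabilizer of a subspace of dimension $m$, $N$ its unipotent radical, and $M=P/N$. A good surjection gives an exact sequence $0\to S_0\to\O_C^r\to Q_0\to0$, that is, a $P$-bundle. Let $\mathfrak{g},\mathfrak{p},\mathfrak{n},\mathfrak{m}$ be the associated bundles of Lie algebras. At this point, the morphism of smooth stacks
\[\Bun_P\longrightarrow\Bun_G\times\Bun_M\]
has tangent map $H^1(\mathfrak{p})\to H^1(\mathfrak{g})\oplus H^1(\mathfrak{m})$. By means of the trace form, its transpose is
\[H^0(\mathfrak{g}\otimes K)\oplus H^0(\mathfrak{m}\otimes K)\longrightarrow H^0((\mathfrak{g}/\mathfrak{n})\otimes K)\,.\]
The kernel is $H^0(\mathfrak{p}\otimes K)$, the space of traceless $A$ which preserve $S_0$, and this is zero. So the morphism is smooth at our point, and its image contains a neighborhood of $(\O_C^r,(Q_0,S_0))$.

The pairs $(Q,S)$ of ranks $(q,m)$, with $\deg Q=d$ and $\det Q\otimes\det S=\O_C$, form an irreducible component of $\Bun_M$. Hence a general such pair fits into an exact sequence $0\to S\to\O_C^r\to Q\to0$. Letting the extension class tend to $0$, we see that $Q\oplus S$ is a limit. Moreover $\Ext^1(S_0,Q_0)$ is dual to $H^0(\mathfrak{n}\otimes K)=0$, so $\Ext^1(S,Q)=0$ for a general pair.

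Finally, $E$ is an extension $0\to Q\to E\to S\to0$ for some pair in this component. Deform the pair to a general one, and carry the extension along. The general member of the resulting family is a limit, hence so is $E$.
\end{proof}

\begin{rem}
The bound $(r-1)g$ is optimal on every curve of genus $g\geq1$. Take for $Q$ a sum of $r-1$ nonspecial line bundles of degree $g$. Then $Q\oplus(\det Q)^{-1}$ has $h^0=r-1$, so it is not a limit.
\end{rem}

\begin{rem}
The coprimality assumption cannot be dropped. Let $C$ be a double covering of $\P^1$, of odd genus. Let $L_1,\dots,L_4$ be general line bundles of degree $(3g+1)/2$ subject to $L_1\otimes L_2\cong L_3\otimes L_4$. The bundle $E=L_1\oplus L_2\oplus L_3^{-1}\oplus L_4^{-1}$ has a subbundle of degree $3g+1$. For $F=H^{(g-1)/2}$ we have $h^0(\wedge^2E\otimes F)=3g+1$, whereas $6h^0(F)=3g+3$; so $E$ is not a limit. We do not know the optimal bound for composite $r$ when $g\geq2$.
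\end{rem}

\section{Elliptic curves}

We now assume $g=1$, and recall some facts from \cite{A,T}. The indecomposable bundles are semistable; they are the bundles $G\otimes F_n$, where $G$ is stable and $F_n$ is the indecomposable iterated extension of $n$ copies of $\O_C$. A bundle is stable if and only if it is simple. Its rank and degree are then coprime, and it is determined by its rank and determinant. A general bundle of given rank and determinant is \emph{multiplicity free}, that is, a sum of pairwise non-isomorphic stable bundles of the same slope.

A semistable bundle $Q$ of slope $>1$ is globally generated; let $M_Q$ be the kernel of $H^0(Q)\otimes\O_C\to Q$. The functor $Q\mapsto M_Q$ is exact and fully faithful: up to a shift, it is the spherical twist by $\O_C$ \cite{ST}. So it preserves indecomposable, stable, semistable and multiplicity free bundles.

\begin{thm}\label{ell}
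A rank $r$ bundle $E$ on an elliptic curve is a limit of $\O_C^r$ if and only if the following two conditions hold:
\begin{itemize}
\item[\rm (a)] $\det E=\O_C$ and $h^0(E)\geq r$;
\item[\rm (b)] if $E=Q\oplus\O_C^a\oplus S$, with $a\geq0$, $Q$ and $S$ semistable and nonzero, and $\deg Q=\rk Q+\rk S$, then $S$ and $M_Q$ have the same Jordan--H\"older factors.
\end{itemize}
\end{thm}

When the ranks of $Q$ and $S$ are coprime, $S$ and $M_Q$ are stable with the same determinant. So (b) follows from (a) for $r\leq3$. For the proof we need a lemma, whose analogue for simply connected groups is known from the work of Helmke--Slodowy and Friedman--Morgan; see \cite{D}.

\begin{lem}\label{unstable}
An unstable bundle $S$ is a limit of every multiplicity free bundle $G_1\oplus\dots\oplus G_h$ with the same rank and determinant.
\end{lem}

\begin{proof}
Let $m=\rk S$, so that $h=\gcd(m,\deg S)$. We work in the smooth stack of bundles with the rank and determinant of $S$. By Riemann--Roch, those with a destabilizing subbundle of rank $m'$ and degree $d'$ have codimension at least $md'-m'\deg S$, a positive multiple of $h$. So the unstable locus has codimension $\geq h$.

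Each of the conditions $\Hom(G_i,\,\cdot\,)\neq0$, for $1\leq i\leq h-1$, is locally the vanishing of one determinant, and is satisfied by all unstable bundles. Hence $S$ lies in the closure of the set of semistable bundles satisfying these $h-1$ conditions. Such a bundle has the Jordan--H\"older factors $G_1,\dots,G_{h-1}$, and its determinant forces the last one to be $G_h$. It is therefore isomorphic to $\bigoplus G_i$.
\end{proof}

\begin{proof}[Proof of the Theorem]
A limit satisfies (a). Suppose that it is of the form considered in (b); then $h^0(E)=r$. Let $\cE$ be a bundle on $C_R$ with special fiber $E$ and trivial generic fiber. The evaluation map $H^0(\cE)\otimes_R\O\to\cE$ is injective, and restricts on $C$ to the evaluation map of $E$. As in the theory of degenerations of modules \cite{Z}, we view its cokernel $Z$ as a coherent sheaf on $C$ with a nilpotent endomorphism $t$. The snake lemma gives an exact sequence
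\[0\to M_Q\to Z\xrightarrow{\ t\ }Z\to S\to0\,.\]
The bundles $M_Q$ and $S$ are semistable of the same slope $\mu$. The sheaves $\Ker t^{i+1}/\Ker t^i$ embed in $M_Q$, so $Z$ is locally free and its subsheaves have slope $\leq\mu$. The sheaves $t^iZ/t^{i+1}Z$ are quotients of $S$, so $Z$ has slope $\geq\mu$. Thus $Z$ is semistable of slope $\mu$, and the exact sequence proves (b).

\smallskip
Conversely, assume (a) and (b). If $E$ is semistable it is trivial. Otherwise write $E=Q\oplus E_0\oplus E_-$, collecting the indecomposable summands of positive, zero and negative degree. By Theorem~\ref{bound} we may assume that $a:=r-\deg Q$ is nonnegative. Since $h^0(Q)=\deg Q$, we have $h^0(E_0)\geq a$, so $E_0$ contains $\O_C^a$ as a subbundle. Put $E'=E_0\oplus E_-$ and $S=E'/\O_C^a$. Then $S\neq0$ and $\rk Q+\rk S=\deg Q$.

Suppose that $S$ is unstable. Let $Q_1$ be a multiplicity free bundle with the rank and determinant of $Q$. By Lemma~\ref{unstable}, $S$ is a limit of $M_{Q_1}$. Carry the extension $0\to\O_C^a\to E'\to S\to0$ along this family. Since $\Ext^1(M_{Q_1},\O_C)=0$, we find that $E'$ is a limit of $\O_C^a\oplus M_{Q_1}$. But $Q_1\oplus M_{Q_1}$ is a limit of the trivial bundle, hence so is $Q_1\oplus E'$. As $Q_1$ is general, $E=Q\oplus E'$ is a limit by Lemma~\ref{closed}.

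Suppose that $S$ is semistable. Then $E_0=\O_C^a$ and $E=Q\oplus\O_C^a\oplus S$. If $Q$ is unstable, the previous case applies to $E^*$. If $Q$ is semistable, let $G_i$ be its distinct Jordan--H\"older factors, $n_i$ their multiplicities, and $Q_1=\bigoplus G_i\otimes F_{n_i}$. Then $M_{Q_1}=\bigoplus M_{G_i}\otimes F_{n_i}$. Since $F_{n+n'}$ is an extension of $F_{n'}$ by $F_n$, the bundle $Q$ is a limit of $Q_1$; by (b), $S$ is likewise a limit of $M_{Q_1}$. So $E$ is a limit of $Q_1\oplus\O_C^a\oplus M_{Q_1}$, and therefore of $\O_C^r$.
\end{proof}

\end{document}
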